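\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\co{\colon\thinspace}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\bi}{{\bf i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\alpha^{\rm st}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\title[Slice-complete hyperk\"ahler structures]{Slice-complete hyperk\"ahler
structures and open $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every open orientable $3$-manifold is shown to be the complete canonical
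slice of a non-flat hyperk\"ahler metric with a homothety. Within the
homogeneous Gibbons--Hawking ansatz, an open Riemann surface yields a
slice-complete metric if and only if it carries a non-constant bounded
holomorphic function. We also solve the Bernstein problem for the short metric
of a taut contact sphere: this metric is never complete on an open manifold.
\end{abstract}

\maketitle

\section{Introduction}
This paper determines the $3$-manifolds that occur as complete canonical slices
of hyperk\"ahler structures with a homothety scaling all three K\"ahler forms.

Such a structure on $M\times\R$ amounts to a taut contact sphere on~$M$. The
latter defines two metrics, a short one $g_s$ and a long one
$g_l=g_s+\beta^2$, and slice-completeness means that $g_l$ is complete. Geiges
and Gonzalo proved that the hyperk\"ahler metric is flat when $M$ is closed, and
they posed the Bernstein problem whether $g_s$ or $g_l$ can be complete in a
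non-flat example~\cite{gego09}. For $g_l$ they found examples on
$M=\D\times S^1$ by means of Blaschke products \cite[Theorem~4]{gego10}. For
$g_s$ they excluded examples with a Killing field that preserves the contact
sphere \cite[Theorem~24]{gego09}. To our knowledge these are the strongest
results so far.

We settle both questions without any symmetry assumption. On every open
orientable $3$-manifold, every homotopy class of coframes contains a taut
contact sphere with $g_l$ complete (Theorem~\ref{thm:main}). One can even make
$g_s+\kappa\beta^2$ complete for any prescribed positive function~$\kappa$. This
is sharp, since $g_s$ itself is complete only on closed manifolds
(Theorem~\ref{thm:short}).

Section~\ref{section:spheres} contains the definitions. In
Section~\ref{section:surfaces} we stay within the ansatz of~\cite{gego10} and
find all Riemann surfaces on which it gives slice-complete metrics. In
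Section~\ref{section:main} we state the general existence theorem and reduce it
to two propositions, which are proved in Sections \ref{section:handles}
and~\ref{section:push}. The second of these is the core of the paper; it rests
on an explicit harmonic function, described in the appendix. The short metric is
treated in Section~\ref{section:short}.

\section{Taut contact spheres and their metrics}
\label{section:spheres}
The material of this section comes from \cite{gego09} and~\cite{gego10}. The
$3$-manifold $M$ is connected and has no boundary, and $(i,j,k)$ denotes a cyclic
permutation of $(1,2,3)$.

\begin{defn}
A coframe $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ is a (naturally ordered) {\bf
taut contact sphere} if there is a function $\Lambda>0$ with
\[ \alpha_a\wedge d\alpha_b+\alpha_b\wedge d\alpha_a
=2\Lambda\,\delta_{ab}\,\alpha_1\wedge\alpha_2\wedge\alpha_3,\qquad
a,b\in\{1,2,3\}. \]
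It is {\bf normalised} if $\Lambda\equiv1$.
\end{defn}

Equivalently, there is a $1$-form $\beta_\alpha$ with
$d\alpha_i=\beta_\alpha\wedge\alpha_i+\Lambda\,\alpha_j\wedge\alpha_k$. These are
also the equations of Gauduchon and Tod~\cite{gato98} for a hyperCR
Einstein--Weyl space. An example on $\R^3$ is
\[ \st_i=dx_i+\tfrac12(x_j\,dx_k-x_k\,dx_j). \]
Replacing $\alpha$ by $e^f\alpha$ replaces $(\beta_\alpha,\Lambda)$ by
$(\beta_\alpha+df,e^{-f}\Lambda)$. So $\omega=\Lambda\alpha$ is normalised, and
its $1$-form is $\beta=\beta_\alpha+d\log\Lambda$.

\begin{defn}
The {\bf short} and the {\bf long metric} are
\[ g_s=\omega_1^2+\omega_2^2+\omega_3^2,\qquad g_l=g_s+\beta^2. \]
\end{defn}

The $2$-forms $d(e^t\omega_i)$ define a hyperk\"ahler structure on
$M\times\R_t$, with metric
\[ g=e^t\bigl((dt+\beta)^2+g_s\bigr). \]
Up to a shift of $t$ by a function on~$M$, one obtains in this way all
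hyperk\"ahler structures on $M\times\R_t$ whose K\"ahler forms equal their Lie
derivatives along~$\partial_t$. The {\bf canonical slice}
$\{g(\partial_t,\partial_t)=1\}$ is $M\times\{0\}$, and its induced metric
is~$g_l$. The structure is {\bf slice-complete} if $g_l$ is complete.

We use two known facts. A closed $M$ carries a taut contact sphere if and only
if it is a left quotient of ${\rm SU}(2)$, and then $g$ is flat
\cite{gego95}, \cite[Theorem~10]{gego09}. If $M$ is open and $g_l$ is complete,
then $g$ is non-flat on every open set \cite[Section~6]{gego10}.

\section{Examples over Riemann surfaces}
\label{section:surfaces}
The homogeneous Gibbons--Hawking ansatz starts from an open Riemann
surface~$\Sigma$, a local biholomorphism $\Phi\co\Sigma\to S^2$, and a
holomorphic map $\psi$ from $\Sigma$ to the upper half-plane~$\Hy$. It produces
an $S^1$-invariant taut contact sphere on $\Sigma\times S^1$. By
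\cite[Sections 2--4]{gego10}, the long metric is complete if and only if
\[ g_\Sigma=|\psi|^{-2}\bigl[(d\im\psi)^2+(\im\psi)^2\,\Phi^*g_{S^2}\bigr] \]
is complete. In \cite{gego10} this is achieved for $\Sigma=\D$ and specially
constructed~$\psi$. In fact $\psi$ can be prescribed.

\begin{thm}
\label{thm:surfaces}
Let $\Sigma$ be an open Riemann surface and $\psi\co\Sigma\to\Hy$ holomorphic.
There is a $\Phi$ that makes $g_\Sigma$ complete if and only if $\psi$ is
non-constant. Thus $\Sigma$ carries slice-complete data precisely when it carries
a non-constant bounded holomorphic function.
\end{thm}

We use a labyrinth in the manner of Jorge and Xavier~\cite{joxa80}, together
with a theorem of Forstneri\v c \cite[Theorem~2.1]{fors03}. Call a compact set
$K\subset\Sigma$ Runge if its complement has no relatively compact component.
The theorem says that a holomorphic function without critical points near a Runge
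set $K$ is a uniform limit on $K$ of such functions on~$\Sigma$.

\begin{proof}
If $\psi$ is constant and $g_\Sigma$ is complete, then $\Phi$ is a covering
of~$S^2$, which is impossible.

Let $\psi$ be non-constant and put $h=\im\psi$. Exhaust $\Sigma$ by smoothly
bounded Runge sets $K_n\subset{\rm int}\,K_{n+1}$, with $K_1$ a disc. Suppose
$\Phi_n$ is holomorphic without critical points near~$K_n$. Outside each
boundary curve of $K_n$ choose a parallel annulus in ${\rm int}\,K_{n+1}$, and
identify it conformally with a round annulus in the $\zeta$-plane. The function
$h$ is non-constant on some circle $|\zeta|={\rm const}$. For otherwise
$h=a+b\log|\zeta|$, and $b=0$ because $\psi$ is single-valued. So a thin closed
annulus $A$ around that circle contains two closed sectors $G_0,G_1$ whose images
under $h$ are at a positive distance. On $A$ we have
$g_\Sigma\geq c\,(dh^2+\Phi^*g_{S^2})$, with $c>0$ independent of~$\Phi$.

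Choose disjoint annuli $A_m=\{r_m\leq|\zeta|\leq r_m'\}\subset A$ for
$m=1,\dots,2N$, with $r_m$ increasing. Let the wall $W_m$ be the closure of
$A_m\setminus G_{m\bmod 2}$. On $W_m$ consider the function $(\zeta/r_m)^q$, where
$(r_m'/r_m)^q\geq3$. The walls are discs, so their union with $K_n$ is Runge.
Approximate these functions and $\Phi_n$ by a function
$\Phi_{n+1}\co\Sigma\to\C\subset S^2$ without critical points.

A path across $A_m$ either meets $G_{m\bmod2}$ or crosses~$W_m$. In the second
case $|\Phi_{n+1}|$ varies along it at least from $3/2$ to~$2$. So crossing two
consecutive annuli $A_m$ takes a length bounded below independently of~$N$. For
large $N$, every path across $A$ has length at least~$1$. If all later
approximations are close enough, the $\Phi_n$ converge to a function without
critical points for which these estimates persist. Then $g_\Sigma$ is complete.
\end{proof}

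\section{Examples on all open $3$-manifolds}
\label{section:main}
From here to the end of Section~\ref{section:push}, $M$ is open and orientable.
A {\bf domain} is a compact $3$-dimensional submanifold with smooth boundary,
possibly disconnected or empty.

\begin{defn}
A coframe $\omega$ on $M$ is {\bf adapted} to a domain $\Omega$ if it is a
normalised taut contact sphere near~$\Omega$. It can be {\bf deformed almost
rel~$\Omega$} into a coframe with a given property if, for every~$m$, such a
coframe can be reached by homotopies of coframes that are arbitrarily
$C^m$-small on~$\Omega$.
\end{defn}

\begin{thm}
\label{thm:main}
Let $\kappa\co M\to(0,1]$ be continuous. Let $\omega$ be a coframe adapted to a
domain~$\Omega$, possibly empty, such that $M\setminus{\rm int}\,\Omega$ has no
compact component. Then $\omega$ can be deformed almost rel~$\Omega$ into a
normalised taut contact sphere on $M$ for which $g_s+\kappa\beta^2$, and hence
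$g_l$, is complete.
\end{thm}

Orientable $3$-manifolds are parallelisable. With the facts quoted in
Section~\ref{section:spheres} we obtain the following classification.

\begin{cor}
A $3$-manifold carries a taut contact sphere with complete long metric if and
only if it is a left quotient of ${\rm SU}(2)$ or is open and orientable. The
hyperk\"ahler metric is flat in the first case, and non-flat on every open set
in the second.
\end{cor}

The proof of the theorem alternates between two operations. The idea of moving
the boundary away in successive steps is familiar from Nadirashvili's work on
minimal surfaces~\cite{nadi96}.

\begin{prop}
\label{prop:handle}
Let $\omega$ be adapted to~$\Omega$. Let $A\subset M$ be the core disc of a
handle of index at most $2$ attached to~$\Omega$, and let $\Omega'$ be a regular
neighbourhood of $\Omega\cup A$. Then $\omega$ can be deformed almost
rel~$\Omega$ into a coframe adapted to~$\Omega'$.
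\end{prop}

\begin{prop}
\label{prop:push}
There is an absolute constant $c_*>0$ with the following property. Let $\omega$
be adapted to~$\Omega$, and let $\Omega'$ be obtained from $\Omega$ by adding a
collar. Then $\omega$ can be deformed almost rel~$\Omega$ into a coframe adapted
to $\Omega'$ in whose long metric every path from $\Omega$ to $\partial\Omega'$
has length at least~$c_*$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis on $\Omega$ means that $M$ is built from $\Omega$ without
$3$-handles. So there is an exhaustion
$\Omega=\Omega_1\subset\Omega_2\subset\cdots$ in which $\Omega_{n+1}$ is a
regular neighbourhood of $\Omega_n\cup A_n$, with $A_n$ a core disc of dimension
at most $2$ or empty.

Given a coframe adapted to~$\Omega_n$, apply Proposition~\ref{prop:push}
finitely often, with thin consecutive collars. Since $c_*$ is absolute, we reach
a domain $\Omega_n'\subset{\rm int}\,\Omega_{n+1}$ such that paths from
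$\Omega_n$ to $\partial\Omega_n'$ have $g_l$-length greater than
$\max_{\Omega_{n+1}}\kappa^{-1/2}$. In the metric
$g_s+\kappa\beta^2\geq\kappa g_l$ their length exceeds~$1$. Now use
Proposition~\ref{prop:handle} to get a coframe adapted to~$\Omega_{n+1}$.

Make each deformation sufficiently $C^n$-small on the domain reached before it.
Then the coframes converge smoothly on compact sets to a normalised taut contact
sphere, the homotopies can be concatenated, and all the length estimates persist.
A divergent path crosses infinitely many of the disjoint collars
$\Omega_n'\setminus\Omega_n$, so it has infinite length.
\end{proof}

\section{Attaching handles}
\label{section:handles}
We first turn the equations of a taut contact sphere into an elliptic system for
a potential. Donaldson~\cite{dona06} uses a similar device for hyperk\"ahler
triples in dimension~$4$.

Fix a coframe $\bar\alpha$ with dual frame $(e_1,e_2,e_3)$. Write $D$ for
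derivatives along this frame, and form $\Delta=\sum e_a^2$, $\dv$ and $\curl$ by
the Euclidean formul\ae\ with $e_a$ in place of~$\partial_a$. For a triple of
$1$-forms $\alpha$ define the symmetric matrix $S(\alpha)$ by
\[ 2S(\alpha)_{ab}\,\bar\alpha_1\wedge\bar\alpha_2\wedge\bar\alpha_3
=\alpha_a\wedge d\alpha_b+\alpha_b\wedge d\alpha_a, \]
and let $Q(\alpha)$ be its trace-free part. A coframe $C^0$-close to $\bar\alpha$
is a taut contact sphere if and only if $Q=0$ and ${\rm tr}\,S>0$.

A {\bf potential} is a function $U$ with values in the trace-free symmetric
$3\times3$ matrices. Let $U_b$ be its columns, $v=\dv U$, and $({\bf e}_b)$ the
standard basis of~$\R^3$. Define the triple of $1$-forms $TU$ by
\[ (TU)_b=\sum_a\bigl(\curl U_b+{\bf e}_b\times v\bigr)_a\,\bar\alpha_a . \]
In Euclidean space, the $a$th component of
$\curl(\curl U_b+{\bf e}_b\times v)$ is
\[ -\Delta U_{ab}+\partial_av_b-\partial_bv_a+\delta_{ab}\dv v . \]
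In general the commutators $[e_a,e_b]$ contribute terms of first order. Hence
\begin{equation}
\label{eqn:S}
\begin{split}
S(\bar\alpha+TU)={}&S(\bar\alpha)-\Delta U+(\dv\dv U)\,I\\
&+c*DU+DU*D^2U+c*DU*DU .
\end{split}
\end{equation}
Here $c$ stands for the coefficients of $d\bar\alpha$ in the
coframe~$\bar\alpha$, and $*$ for multilinear expressions with constant
coefficients.

Fix the H\"older exponent $\gamma=1/10$. As long as $DU$ is small,
$U\mapsto Q(\bar\alpha+TU)$ is a quasi-linear elliptic operator. So $C^{2,\gamma}$
solutions of $Q(\bar\alpha+TU)=0$ are smooth. Where $Q(\bar\alpha)=0$, solutions
that tend to zero in $C^{2,\gamma}$ do so smoothly on compact subsets. The
linearisation at $U=0$ is $L=-\Delta+c*D$.

\begin{lem}
\label{lem:inverse}
On a domain~$N$, the operator $L$ has a linear right inverse $R$ that is bounded
from $C^{\gamma'}(N)$ to $C^{2,\gamma'}(N)$ for each $\gamma'\in(0,1)$.
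\end{lem}

\begin{proof}
The Dirichlet problem for $L$ is Fredholm. Its cokernel consists of the smooth
solutions of $L^*\phi=0$ that vanish on~$\partial N$. If such a $\phi$ is
orthogonal to $LU$ for all smooth $U$ on~$N$, Green's formula shows that its
normal derivative vanishes too. Every component of $N$ has non-empty boundary, so
$\phi=0$ by unique continuation~\cite{aron57}. Therefore $L$ becomes surjective
once we add finitely many smooth potentials to those with zero boundary values.
Invert $L$ on the orthogonal complement of its finite-dimensional kernel in that
space.
\end{proof}

We also need the holonomic approximation theorem of Eliashberg and Mishachev
\cite[Section~3.1]{elmi02}. Suppose a section of a jet bundle is given near a
disc of positive codimension, and is holonomic near the boundary of the disc.
Then, after a $C^0$-small isotopy of the disc, it can be $C^0$-approximated near
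the disc by a holonomic section. Nothing is changed near the boundary.

\begin{proof}[Proof of Proposition~\ref{prop:handle}]
The $1$-jets over $\omega$ that formally satisfy $S=I$ form an affine bundle.
Choose a section of it that equals the $1$-jet of $\omega$ near~$\Omega$. After
an isotopy of~$A$, holonomic approximation gives a coframe $\bar\alpha$ near
$\Omega\cup A$ that equals $\omega$ near~$\Omega$, is $C^0$-close to~$\omega$,
and has $S(\bar\alpha)$ close to~$I$.

Let $s$ be the distance from $A$ in the metric $\sum\bar\alpha_a^2$, and $m$ the
codimension of~$A$. Add $T\bigl(s^2Q(\bar\alpha)/2m\bigr)$ to~$\bar\alpha$. This
term vanishes near $\Omega$ and on~$A$. By~\eqref{eqn:S} it makes $Q$ vanish
on~$A$, and it changes $S$ there only slightly. Call the result $\bar\alpha$
again, and fix a neighbourhood $N$ of $\Omega\cup A$, itself a domain, on which
$\bar\alpha$ stays close to $\omega$ and $S$ close to~$I$.

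Let $\chi_t$ be a cut-off function at scale $t$ that is $1$ on the
$t$-neighbourhood of $\Omega\cup A$ and $0$ outside the $2t$-neighbourhood. Since
$Q(\bar\alpha)$ is smooth and vanishes on $\Omega\cup A$, the $C^\gamma$-norm of
$\chi_tQ(\bar\alpha)$ is $O(t^{1-\gamma})$. By Lemma~\ref{lem:inverse} and the
implicit function theorem, the equation
\[ Q(\bar\alpha+TU)=(1-\chi_t)\,Q(\bar\alpha) \]
has solutions that tend to zero in $C^{2,\gamma}(N)$ as $t\to0$. Then
$\bar\alpha+TU$ is a taut contact sphere near $\Omega\cup A$. Its normalisation
tends to $\omega$ smoothly on $\Omega$ and is linearly homotopic to~$\omega$.
Extend this homotopy to $M$ by a cut-off. Finally, pull back by an isotopy, fixed
on~$\Omega$, that moves $\Omega'$ into the region where the equation holds.
\end{proof}

\section{Pushing the boundary away}
\label{section:push}
This section is devoted to the proof of Proposition~\ref{prop:push}. We attach
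many horns of a fixed length to the boundary, and we perturb the coframe so that
$\Lambda$ differs from $1$ on the whole new boundary, except at the far ends of
the horns. A path to the boundary must then either run through a horn or see a
definite variation of~$\log\Lambda$.

That variation contributes to the long metric through
$\beta=\beta_\alpha+d\log\Lambda$, so we have to keep $\beta_\alpha$ from
cancelling it. This is done by corrugating the boundary, as in
Nash's construction~\cite{nash54}.

\begin{lem}
\label{lem:corrugate}
Let $\omega$ be adapted to~$\Omega$, and let $\delta>0$. There are a domain
$\Omega_0$, obtained from $\Omega$ by adding a thin collar, and a taut contact
sphere $\alpha^0=e^{-f}\omega$ near $\Omega_0$ such that
$|\beta_{\alpha^0}|<\delta$ and $|\Lambda-1|<\delta$ at all points
of~$\partial\Omega_0$.
\end{lem}

\begin{proof}
Take a surface $F$ parallel to $\partial\Omega$ and just outside it, with unit
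normal~$\nu$ for~$g_s$. Write $\beta|_{TF}=\sum_{l=1}^ma_l\,d\theta_l$ with
functions $a_l,\theta_l$ on~$F$. Replace $F$ by the normal graph of
$h=Bn^{-1}\sin(n\theta_1)$. For fixed $B$ and $n\to\infty$, the induced metric
changes by $dh^2+o(1)$, and the restriction of $\beta$ changes by
$d(\beta(\nu)h)+o(1)$. Moreover,
\[ a_1\,d\theta_1=\frac{2a_1}{B}\cos(n\theta_1)\,dh
-d\Bigl(\frac{a_1}{2n}\sin(2n\theta_1)\Bigr)+o(1). \]
In the new metric the first term on the right has norm at most $2|a_1|/B+o(1)$.
So for large $B$ and then large~$n$, the restriction of $\beta$ to the new
surface is $\sum_{l\geq2}a_l\,d\theta_l$, plus the differential of a small
function, plus a small $1$-form.

Repeat this for $l=2,\dots,m$. The later steps shrink the metric by at most a
factor $1-o(1)$, so earlier errors remain small. On the final surface
$\partial\Omega_0$ we obtain a small function $f$ for which $\beta-df$ is small
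on tangent vectors. Extend $f$ so that its normal derivative is~$\beta(\nu)$.
Then $\beta_{\alpha^0}=\beta-df$ and $\Lambda=e^f$ are as required.
\end{proof}

The next lemma provides the shape of a horn and the perturbation on it. Its proof
is in the appendix. On $\R^3$ we write $z$ for the height, $r$ for the radius and
$\theta$ for the angle with the positive $z$-axis.

\begin{lem}
\label{lem:model}
There are a smoothly bounded closed region $\mathcal D\subset\R^3$, a harmonic
function $u$ near~$\mathcal D$, both invariant under rotations about the
$z$-axis, and constants $r_0,c_0>0$ with the following properties.
\begin{itemize}
\item[(a)] $\mathcal D$ is the union of $\{z\leq0\}$ and a set
$H\subset\{z\geq0\}$, the {\bf horn}, which meets $\{z=0\}$ in a disc of radius
less than~$r_0$. If $H$ is truncated at a large radius and rounded off,
$\mathcal D$ becomes the image of $\{z\leq0\}$ under a compactly supported
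isotopy.
\item[(b)] For $r\geq r_0$ the horn is a conical shell
$|\theta-\theta_0|\leq\sigma$, with $0<\theta_0\pm\sigma<\pi/2$. On this shell
$b=r^2\bigl(2-(\theta-\theta_0)^2/\sigma^2\bigr)$ has Laplacian at most~$-1$.
\item[(c)] On $H$ we have $|\partial^mu|\leq C_m(1+r)^{2-m}$. On
$\{z\leq0,\,r\geq r_0\}$ the function $u$ agrees with a harmonic function
$u_\infty$ on $\{r\geq r_0\}$ satisfying $|\partial^mu_\infty|\leq C_mr^{-1-m}$.
\item[(d)] The function $w=u_{zz}$ satisfies $|w|\leq1/10$ on $\mathcal D$,
$|w|\geq c_0$ on $\partial\mathcal D\cap H$, and $w\geq c_0(1+r)^{-3}$ on
$\partial\mathcal D\cap\{z=0\}$.
\end{itemize}
\end{lem}

We now prove Proposition~\ref{prop:push}. Let $K$ be a large absolute constant,
to be fixed at the end, and put $\delta=K^{-4}$. Take $\Omega_0$ and $\alpha^0$
from Lemma~\ref{lem:corrugate}, and set $F=\partial\Omega_0$. Let $N$ be a domain
containing $\Omega_0$ in its interior on which $\alpha^0$ is defined. Distances
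in $N$ refer to $\sum(\alpha^0_a)^2$, and $z$ is the signed distance from~$F$,
negative in~$\Omega_0$.

About each $p\in F$ take Fermi coordinates, made from normal coordinates on $F$
and from~$z$. Rotate them to coordinates $x$ with $dx_a=\alpha^0_a$ at~$p$. Then
$z=\langle x,\nu_p\rangle$ for a unit vector~$\nu_p$. In this chart we use the
model of Lemma~\ref{lem:model} with axis~$\nu_p$, and we write $r=r_p=|x|$.
Choose $\tau>0$ so small that these charts are almost isometric for
$r\leq10\tau$, that $\Omega\subset\{z<-\tau\}$, and that the inequalities of
Lemma~\ref{lem:corrugate} hold for $|z|\leq\tau$.

\subsection*{The enlarged manifold}
For small $\eps>0$ choose a maximal set $P\subset F$ of points at mutual distance
at least $K\eps$ in~$F$. For $p\in P$ let $H_p$ be a copy of $\eps H$, truncated
and rounded off between $r=\delta/2$ and $r=\delta$ in a way independent
of~$\eps$. We call this last part the cap. Glue $H_p$ to $\Omega_0$ along its base
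disc by means of the chart at~$p$. The horns are attached abstractly, so they are
pairwise disjoint. By~(a), the resulting manifold $\Omega_\eps$ is $\Omega$ with
a collar added.

Define a scale $\ell$ and a weight $\mu$ by
\[ \ell=\eps+|z|,\;\;\mu=\eps/\ell\;\;\text{on }\Omega_0;\qquad
\ell=\eps+r,\;\;\mu=1\;\;\text{on }H_p. \]
The notation $f=O(m)$ means that on each ball of radius a small fixed multiple
of~$\ell$, rescaled to unit size, the $C^\gamma$-norm of $f$ is at most~$Cm$.
Here $C$ is absolute, and in particular independent of~$K$, provided $K$ is
large and $\eps$ is small enough in terms of all other data. We write $O_*$ if
$C$ may depend on everything except~$\eps$. Put $\eps'=\eps\log(1/\eps)$.

Let $\chi$ be a function of $r/\eps$ that is $1$ for $r\leq r_0\eps$ and $0$ for
$r\geq2r_0\eps$. A function $v$ defined near $p$ in~$N$, with Taylor polynomial
$v_2$ of degree~$2$ at~$p$, extends from $\Omega_0$ to $H_p$ as
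\[ Ev=v_2+\chi\,(v-v_2). \]

Next we extend the coframe. At $p$ the triple $\alpha^0-\st$ vanishes, and its
exterior derivative is~$O(\delta)$. So there is a triple $q$ of quadratic
polynomials such that $\alpha^0-\st-dq$ is the sum of a linear term of size
$O(\delta r)$ and a remainder of second order. Set $\bar\alpha=\alpha^0$
on~$\Omega_0$, and
\[ \bar\alpha=\st+d(\chi q)+\chi\,(\alpha^0-\st-dq)\quad\text{on }H_p. \]
On $H_p$ we have $\bar\alpha=dx+O(r)+O_*(\eps)$, with the corresponding bounds
for derivatives at scale~$\ell$, and
$d\bar\alpha_i=dx_j\wedge dx_k+O(\delta)$. Since $r\leq\delta$, it follows that
\begin{equation}
\label{eqn:background}
c=O(1),\qquad S(\bar\alpha)=I+O(\delta)\qquad\text{on }H_p.
\end{equation}
The operators $D,\Delta,T,S,Q$ now refer to~$\bar\alpha$.

\subsection*{The approximate solution}
On $H_p$ and on the part of $\Omega_0$ in the chart at~$p$, define
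\[ W_p=\eps^2\,u(x/\eps)\,\bigl(\nu_p\nu_p^{\sf T}-\tfrac13I\bigr). \]
With respect to the Euclidean metric of the chart, $W_p$ is harmonic and
$\dv\dv W_p=w(x/\eps)$. On $\Omega_0$ multiply $W_p$ by a cut-off function
$\zeta(r_p)\geq0$ that is $1$ for $r_p\leq\tau/2$ and $0$ for $r_p\geq\tau$. Near
$p$, the sum $V_p=\sum_{p'\neq p}W_{p'}$ extends across $F$ by means
of~$u_\infty$. Put
\[ W=\sum_pW_p\;\;\text{on }\Omega_0,\qquad W=W_p+EV_p\;\;\text{on }H_p. \]

By (c), the $m$th derivatives of $W_p$ on $\Omega_0$ are bounded by multiples of
$\eps^3(\eps+r_p)^{-1-m}$. A ball of radius $t\leq2\tau$ contains at most
$C(1+t/K\eps)^2$ points of~$P$. Summing over those $p$ with $r_p\leq\tau$ gives
\[ \sum\frac{\eps^3}{(\eps+r_p)^2}\leq C\eps',\qquad
\sum\frac{\eps^3}{(\eps+r_p)^3}\leq C\mu,\qquad
{\sum}'\,\frac{\eps^m}{r_p^m}\leq\frac{C}{K^m}\quad(m=3,4), \]
where the last sum omits a nearest point of~$P$. Passing from coordinate
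derivatives to frame derivatives, or to another chart, costs
$O_*\bigl(\eps^3(\eps+r_p)^{-2}\bigr)$ in the second derivatives of~$W_p$. The
derivatives of $\zeta$ cost $O_*(\eps)$ in total. Hence on $\Omega_0$
\begin{equation}
\label{eqn:Wcore}
\begin{gathered}
W,\;DW,\;\Delta W=O_*(\eps'),\qquad D^2W=O(\mu)+O_*(\eps'),\\
\dv\dv W=\sum_p\zeta(r_p)\,w(x/\eps)+O_*(\eps'),
\end{gathered}
\end{equation}
each term of the sum being read in its own chart.

For $r_p\leq3r_0\eps$ the same sums give $\partial V_p=O_*(\eps')$,
$\partial^2V_p=O(K^{-3})$ and $\partial^3V_p=O(K^{-4}/\eps)$. So on $H_p$ we have
$\partial^2EV_p=\partial^2V_p(p)+O(\delta)$. The Euclidean Laplacian of $V_p$ at
$p$ is $O_*(\eps')$. Together with~(c) this shows that on $H_p$
\begin{equation}
\label{eqn:Whorn}
DW,\;\Delta W=O(\delta),\qquad D^2W=O(1),\qquad
\dv\dv W=w(x/\eps)+O(K^{-3}).
\end{equation}

\subsection*{A Green operator}
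Let $Y$ be the union of the horns and the layer $\{-2\sqrt\eps\leq z\leq0\}$. For
a potential $h$ on~$Y$, let $\|h\|$ be the best constant in $h=O(\mu^3)$. We
claim that the solution of $-\Delta U=h$ with $U|_{\partial Y}=0$ satisfies
\begin{equation}
\label{eqn:green}
D^mU=O\bigl(\|h\|\,\mu^2\ell^{2-m}\bigr),\qquad m=0,1,2,
\end{equation}
on the horns and for $z\geq-\sqrt\eps$.

Extend the function $b$ of~(b) smoothly to $\mathcal D$ so that it vanishes near
$\{z\leq0\}$. Put $\psi(z)=z+\sqrt{1+z^2}$, so that $\psi''=(1+z^2)^{-3/2}$. For
a large constant $C_1$ and then a large~$C_2$, the function
$B=b+C_2-C_1\psi(z)$ is positive on~$\mathcal D$, and its Euclidean Laplacian is
at most $-1$ on~$H$. Below the horn $B$ depends only on~$z$. So the functions
$\eps^2B(x/\eps)$ in the various charts fit together to a function $\phi$
on~$Y$, with $0<\phi\leq C\mu^2\ell^2$.

On the horns, $\Delta\phi$ differs from the Euclidean Laplacian of $\phi$
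by~$O(\delta)$. On the layer,
\[ -\Delta\phi=C_1\bigl(\psi''(z/\eps)+\eps\,\psi'(z/\eps)\,\Delta z\bigr), \]
where $\psi''(z/\eps)\geq\mu^3$ and the second term is
$O_*(\eps\mu^2)=O_*(\sqrt\eps\,\mu^3)$. Thus $-\Delta\phi\geq\mu^3/2$ on~$Y$. The
maximum principle, applied to each entry of~$U$, bounds that entry by a multiple
of $\|h\|\phi$. At scale $\ell$, the frame is almost Euclidean and $Y$ has
uniformly smooth boundary, with absolute bounds. So the interior and boundary
Schauder estimates \cite[Chapter~6]{gitr01} give~\eqref{eqn:green}.

Let $Gh$ be this solution, cut off between $z=-\sqrt\eps/2$ and $z=-\sqrt\eps$
and extended by zero to~$\Omega_\eps$. It still satisfies~\eqref{eqn:green}. The
cut-off causes an error $O_*(\eps\|h\|)$ in the equation $-\Delta Gh=h$.

\subsection*{The exact solution}
Put $s=\eps^{7/8}$, and let $C_3$ be an absolute constant to be chosen. We assume
$K$ so large that $C_3\delta\leq1$. Let $\mathcal K$ be the set of pairs $(f,h)$
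of potentials such that
\begin{itemize}
\item $f$ is supported in $\{z\leq-s\}\subset\Omega_0$, and
$\|f\|_{C^\gamma(N)}\leq\eps^{1/2}$;
\item $h$ is supported in the union of the horns and $\{-2s\leq z\leq0\}$, and
$\|h\|\leq C_3\delta$.
\end{itemize}
With $R$ the right inverse of Lemma~\ref{lem:inverse} for $\alpha^0$ on~$N$,
define on $\Omega_\eps$
\[ U=W+Gh+E(Rf),\qquad \mathcal E=Q(\bar\alpha+TU)-f-h. \]
Here $E(Rf)$ means $Rf$ on~$\Omega_0$. Its first two derivatives are
$O_*(\eps^{1/2})$ everywhere.

On $\Omega_0$ we have $Q(\bar\alpha)=0$. By \eqref{eqn:Wcore}
and~\eqref{eqn:green},
\[ LU=f+h+O_*(\eps'),\qquad DU=O_*(\eps^{1/2}),\qquad
D^2U=O_*(\mu+\eps^{1/2}). \]
So \eqref{eqn:S} gives $\mathcal E=O_*(\eps'+\eps^{1/2}\mu)$. For $z\leq-s$ this
is $O_*(\eps^{5/8})$. For $z\geq-2s$ it is $O_*(\eps^{1/8}\mu^3)$.

On $H_p$, equations \eqref{eqn:Whorn} and~\eqref{eqn:green} give
\[ -\Delta U=h+O(\delta),\qquad DU=O(\delta),\qquad D^2U=O(1). \]
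By \eqref{eqn:S} and~\eqref{eqn:background} we get $\mathcal E=O(\delta)$ there,
with a constant independent of~$C_3$.

Let $\xi$ be a function of $z/s$ that is $1$ for $z\leq-2s$, and $0$ for
$z\geq-s$ and on the horns. The $C^\gamma(N)$-norm of $\xi\mathcal E$ is
$O_*(\eps^{5/8-\gamma})$, which is less than $\eps^{1/2}$ for small~$\eps$. Also
$\|(1-\xi)\mathcal E\|\leq C_3\delta$ for a suitable choice of~$C_3$. Therefore
\[ (f,h)\longmapsto\bigl(-\xi\mathcal E,\,-(1-\xi)\mathcal E\bigr) \]
maps $\mathcal K$ to itself. In the $C^{\gamma/2}$-topology, the convex set
$\mathcal K$ is compact and this map is continuous. Schauder's fixed point
theorem yields a pair with $\mathcal E=-f-h$. For this pair,
$\alpha=\bar\alpha+TU$ satisfies $Q(\alpha)=0$. Since $DU=O(\delta)$, the triple
$\alpha$ is a coframe, smooth in the interior of~$\Omega_\eps$.

\subsection*{The gain in length}
On $\{z\leq-\tau/2\}$ the potential $U$ tends to zero in $C^{2,\gamma}$ as
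$\eps\to0$. So $\alpha$ is a taut contact sphere there, and its normalisation
tends to $\omega$ smoothly on~$\Omega$.

Let $Z$ be the union of the horns and $\{-\tau\leq z\leq0\}$. On $Z$ the
functions $c$ and $D^2U$ are bounded by absolute constants, and hence so is
$|\beta_\alpha|$. The trace of~\eqref{eqn:S} gives the pointwise estimate
\[ |\Lambda-1-\dv\dv W|\leq C\delta\quad\text{on }Z. \]
By (d) and the sums above, $|\dv\dv W|\leq1/10+CK^{-3}$. So
$1/2\leq\Lambda\leq3/2$ on~$Z$, and $\alpha$ is a taut contact sphere on the
whole interior of~$\Omega_\eps$.

Now compare the values of~$\Lambda$. On $\{z=-\tau\}$ we have
$|\Lambda-1|\leq C\delta$. On the boundary of a horn, away from the cap,
\eqref{eqn:Whorn} and (d) give $|\Lambda-1|\geq c_0-CK^{-3}$. At a point of
$F\cap\partial\Omega_\eps$, all terms of the sum in~\eqref{eqn:Wcore} are
non-negative, and one of them has $r_p\leq K\eps$. There
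\[ \Lambda-1\geq c_0(1+K)^{-3}-C\delta. \]
Since $\delta=K^{-4}$, we can fix $K$ so large that $\log\Lambda$ varies by at
least $c_0K^{-3}/4$ between $\{z=-\tau\}$ and any point of
$\partial\Omega_\eps$ outside the caps.

A path from $\Omega$ to $\partial\Omega_\eps$ ends with a segment in $Z$ that
starts on $\{z=-\tau\}$. For a tangent vector $v$ at an interior point of~$Z$,
\[ |d\log\Lambda(v)|\leq|\beta(v)|+|\beta_\alpha(v)|\leq C\,|v|_{g_l}. \]
So if the segment ends outside the caps, its $g_l$-length has an absolute
positive lower bound. If it ends in a cap, it runs through a horn, and its
$g_s$-length is at least $\delta/10$. These bounds persist, with a smaller
absolute constant~$c_*$, when a sufficiently thin collar is removed
from~$\Omega_\eps$.

Identify what remains with $\Omega'$ by a diffeomorphism that is the identity
on~$\Omega$. Since $\Omega'$ deformation retracts to~$\Omega$, the linear
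homotopy from $\omega$ to $\Lambda\alpha$ on $\Omega$ extends to a homotopy
between these coframes near~$\Omega'$, and then to a homotopy on~$M$. This
completes the proof of Proposition~\ref{prop:push}, and with it that of
Theorem~\ref{thm:main}.\qed

\section{The short metric}
\label{section:short}
Theorem~\ref{thm:main} fails for $\kappa=0$ on every open manifold. The following
result removes the symmetry hypothesis from \cite[Theorem~24]{gego09} and
\cite[Theorem~8]{gego10}.

\begin{thm}
\label{thm:short}
If the short metric of a taut contact sphere on $M$ is complete, then $M$ is
closed. Hence $M$ is a left quotient of ${\rm SU}(2)$, and the hyperk\"ahler
metric is flat.
\end{thm}

To allow for rescaling, consider a coframe with
$d\omega_i=\beta\wedge\omega_i+\lambda\,\omega_j\wedge\omega_k$, where
$\lambda>0$ is constant, and the metric $g=\sum\omega_a^2$. Multiplying $\omega$
by a constant $m$ leaves $\beta$ unchanged and divides $\lambda$ by~$m$. From
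$d^2=0$ we get
\begin{equation}
\label{eqn:beltrami}
d\beta=-\lambda*\beta,\qquad d*\beta=0.
\end{equation}
Let $X$ be the vector field dual to~$\beta$, and $h$ the symmetric part
of~$\nabla\beta$. The Levi-Civita connection is
$\nabla_ve_a=(X\times v-\frac\lambda2v)\times e_a$. It follows that the plane with
unit normal $n$ has curvature $\lambda^2/4+\beta(n)^2+h(n,n)$, and so
\begin{equation}
\label{eqn:ricci}
\Ric=\bigl(\tfrac12\lambda^2+|\beta|^2\bigr)g-\beta\otimes\beta-h.
\end{equation}
This is the Einstein--Weyl equation, cf.~\cite{gato98}. Insert it in Bochner's
formula, using $|\nabla\beta|^2=|h|^2+\frac12\lambda^2|\beta|^2$
and~\eqref{eqn:beltrami}. The result is
\begin{equation}
\label{eqn:bochner}
(\Delta_g+X)\,|\beta|^2=2|h|^2,\qquad\text{where }\Delta_g={\rm tr}\,\nabla^2.
\end{equation}
On a closed manifold this gives $h=0$, which is a case of a theorem of
Tod~\cite{tod92}.

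Along a unit speed geodesic~$\sigma$, the derivative of $\beta(\dot\sigma)$ is
$h(\dot\sigma,\dot\sigma)$. If $\sigma$ is minimising and $\phi$ vanishes at its
ends, the second variation formula and \eqref{eqn:ricci} give
\begin{equation}
\label{eqn:index}
\int\phi^2\bigl(\tfrac12\lambda^2+|\beta|^2-\beta(\dot\sigma)^2\bigr)
+2\phi\phi'\,\beta(\dot\sigma)\;\leq\;2\int\phi'^2 .
\end{equation}

Assume now that $g_s$ is complete. If $|\beta|$ is bounded, take $\phi=1$ except
on the first and last unit interval, where it is linear. Then \eqref{eqn:index}
bounds the diameter, so $M$ is closed; this is the Myers-type argument
of~\cite{fega08}. It remains to exclude that $|\beta|$ is unbounded. We show that
$M$ would then contain a neck through which $X$ has non-zero flux, although
$*\beta$ is exact.

So suppose $|\beta|$ is unbounded. For each $n$ there is a point $p_n$ with
$m_n:=|\beta|(p_n)\geq n$ and $|\beta|\leq(1+1/n)\,m_n$ on $B(p_n,n/m_n)$.
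Otherwise, moving repeatedly to a point that violates this bound would give a
Cauchy sequence along which $|\beta|\to\infty$. The points $p_n$ leave every
compact set. From now on we use the metrics $g_n=m_n^2g_s$. For these,
$\lambda=1/m_n\to0$, $|\beta|(p_n)=1$, and $|\beta|\leq1+1/n$ on $B(p_n,n)$.

\begin{lem}
\label{lem:neck}
For each fixed~$R$, we have $|\beta|\to1$ and $|\nabla\beta|\to0$ uniformly on
$B(p_n,R)$.
\end{lem}

\begin{proof}
If $\lambda$, $|\beta|$ and $|\nabla\beta|$ are bounded on a unit ball, then so
is the curvature, by~\eqref{eqn:ricci}. Pull back by the exponential map at the
centre. There are then harmonic coordinates on a ball of definite size in which
the metric has $C^{1,\gamma}$-bounds~\cite{joka82}. Elliptic estimates for
\eqref{eqn:beltrami} bound $|\nabla\beta|$ at the centre by a multiple of
$\sup|\beta|$. Used alternately with those for~\eqref{eqn:ricci}, they bound all
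derivatives of the metric and of~$\beta$.

First, $|\nabla\beta|$ is bounded on $B(p_n,R)$, uniformly in~$n$. If not, then
along a subsequence we can pick points $q_n\in B(p_n,R+1)$, as we picked
the~$p_n$, such that $k_n=|\nabla\beta|^{1/2}(q_n)\to\infty$ and
$|\nabla\beta|^{1/2}\leq2k_n$ on $B(q_n,1/k_n)$. After rescaling by $k_n$ we have
$|\nabla\beta|(q_n)=1$, while $|\nabla\beta|\leq4$ and $|\beta|\to0$ on the unit
ball. This contradicts the estimate just mentioned.

Now let $q_n\in B(p_n,R)$ be points with $|\beta|(q_n)\to1$. On a ball whose
radius depends only on~$R$, the structures pulled back by $\exp_{q_n}$
subconverge smoothly. In any limit, $\lambda=0$ and $|\beta|$ attains its maximum
$1$ at the centre. By \eqref{eqn:bochner} and the strong maximum principle,
$|\beta|\equiv1$ and $h=0$ there. Also $d\beta=0$, so $\nabla\beta=0$. Thus the
assertion holds on balls of a definite radius about the~$q_n$. Starting
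from~$p_n$, a bounded number of such steps covers $B(p_n,R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Fix $o\in M$, and let $r$ be the $g_n$-distance from~$o$. Let $\sigma$ be any
minimising geodesic from $o$ to a point of $B(p_n,11)$, with final velocity~$v$.
Apply \eqref{eqn:index} with $\phi=1$, except that $\phi$ is linear on the initial
segment of length $m_n$ and on the final segment of a fixed length~$l$. The
initial segment has $g_s$-length~$1$ and contributes $O(1/m_n)$. The middle part
contributes a non-negative amount to the left side. By Lemma~\ref{lem:neck},
\[ \frac l3\bigl(1-\beta(v)^2\bigr)-\beta(v)\leq\frac2l+o(1). \]
Since $l$ is arbitrary, $\beta(v)\to1$. So $v=X+o(1)$, uniformly over all
these geodesics.

Let $\mathcal U_n$ be the component of $\{|r-r(p_n)|<1\}$ that contains~$p_n$. We
claim that $\mathcal U_n\subset B(p_n,10)$ for large~$n$. If not, there is a
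minimising geodesic $\sigma$ of length $10$ from $p_n$ to a point
of~$\mathcal U_n$. Along it $\beta(\dot\sigma)=a_n+o(1)$, with $a_n$ constant.
With $\phi(t)=\sin(\pi t/10)$, inequality \eqref{eqn:index} gives
$1-a_n^2\leq2\pi^2/100+o(1)$, so $|a_n|\geq4/5$. By the first variation formula,
the Lipschitz function $r\circ\sigma$ has derivative
$\langle v,\dot\sigma\rangle=a_n+o(1)$ almost everywhere. So $r$ changes by more
than $7$ along~$\sigma$, which is absurd.

Choose a smooth non-decreasing function $\Xi$ on $\R$ with $\Xi'(0)>0$ and
$\Xi'$ supported in $[-1/2,1/2]$. Put $f=\Xi(r-r(p_n))$. This function is
Lipschitz, and $df$ has compact support in~$\mathcal U_n$. Stokes's theorem and
\eqref{eqn:beltrami} give
\[ 0=\int_{\mathcal U_n}df\wedge d\beta
=-\lambda\int_{\mathcal U_n}\Xi'\bigl(r-r(p_n)\bigr)\,\beta(\nabla r)\,{\rm vol}. \]
But for large $n$ we have $\beta(\nabla r)>0$ almost everywhere
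on~$\mathcal U_n$, so the right side is negative. This contradiction shows that
$|\beta|$ is bounded, and hence that $M$ is closed.
\end{proof}

\section*{Appendix}
We prove Lemma~\ref{lem:model}. The function $u$ is built by the classical device
of moving a Newtonian charge to a complex position.

Let $\rho$ be the distance from the $z$-axis. Remove from $\R^3$ the plate
$\{z=0,\,\rho\geq1\}$ and the rod $\{\rho=0,\,z\geq1/2\}$. On the connected set
that remains, put $a=z-\bi$, $k=1+\frac34\bi$, and
\begin{align*}
R_0&=\sqrt{\rho^2+(z-\tfrac12)^2}, & l_0&=\log(R_0-z+\tfrac12),\\
R_1&=\sqrt{\rho^2+a^2}, & l_1&=\log(R_1-a),
\end{align*}
with the branches $\im R_1>0$ and $0<\im l_1<\pi$. Define the real analytic
function
\[ u=\tfrac12\re\Bigl\{k\Bigl[\bigl(a^2-\tfrac12\rho^2\bigr)(l_0-l_1)
+\bigl(2a+\tfrac14-\tfrac12z\bigr)R_0-\tfrac32aR_1\Bigr]\Bigr\}. \]
For $z<0$ and large~$r$, an elementary integration shows that $u$ equals
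\[ u_\infty=\re\int_{\bi}^{1/2}
\frac{\nu(\zeta)\,d\zeta}{\sqrt{\rho^2+(z-\zeta)^2}},\qquad
\nu(\zeta)=\frac k2(\zeta-\bi)^2, \]
where the root is asymptotic to~$r$. The function $u_\infty$ is harmonic for all
large~$r$ and has a multipole expansion with leading term $-25/(96r)$. So $u$ is
harmonic by analytic continuation. We have $\nu(\bi)=\nu'(\bi)=0$,
$\re\nu(1/2)=0$ and $\re\nu'(1/2)=5/4$. Two integrations by parts, followed again
by analytic continuation, give
\[ w=u_{zz}=l_0-\re l_1+\frac34\im l_1-\frac5{4R_0}. \]

This function behaves as follows.
\begin{itemize}
\item It tends to $-\infty$ at the rod.
\item It extends continuously to each side of the plate. There
$\re l_1=\log\rho$, while $\im l_1$ equals $\arcsin(1/\rho)$ on the lower side
and $\pi-\arcsin(1/\rho)$ on the upper side. So on the plate
\[ w\geq\Bigl({\rm arsinh}\frac1{2\rho}-\frac1{2R_0}\Bigr)
+\frac34\Bigl(\arcsin\frac1\rho-\frac1{R_0}\Bigr)>0. \]
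\item For $z<0$ and $r\to\infty$,
\[ w=\frac{25}{96}\,\frac{1-3\cos^2\theta}{r^3}+O(r^{-4}). \]
\item For $z>0$ and $r\to\infty$ we have $l_1=\log(r+z)+\bi\pi+o(1)$. If
$\theta'$ is the polar angle seen from the tip of the rod, then uniformly
\[ w=2\log\tan\frac{\theta'}2+\frac{3\pi}4+o(1). \]
\end{itemize}
The limit in the last formula increases with $\theta'$ and vanishes at an angle
$\theta_0\in(0,\pi/2)$. Choose $\sigma$ so small that
$0<\theta_0\pm\sigma<\pi/2$ and that, for $|\theta-\theta_0|\leq\sigma$, the
Laplacian of $b$ satisfies
\[ \Delta b\leq12-\frac2{\sigma^2}+\frac{2\cot\theta}{\sigma}\leq-1. \]

We draw the boundary of $\mathcal D$ as two smooth curves in the half-plane
$\rho\geq0$. Take $z_0>0$ small. The outer curve comes in from infinity along
$z=-z_0$, turns closely around the edge of the plate, and runs back just above
the plate to a large radius. There it follows a circular arc, and it leaves along
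the ray from $(0,-z_0)$ of angle $\theta_0+\sigma$. By the list above, it can be
drawn inside $\{w>0\}$. The inner curve starts on the axis just below the tip of
the rod, runs close to the rod up to a large height, follows a circular arc, and
leaves along the ray from $(0,-z_0)$ of angle $\theta_0-\sigma$. It can be drawn
inside $\{w<0\}$.

Let $\mathcal D$ be obtained by rotating the region between these curves, and
move the origin to $(0,-z_0)$. The truncated horn is a $3$-ball attached to the
half-space along a disc, so (a) and (b) hold for large~$r_0$. On the conical
shell, $l_0-l_1$, $R_0/r$ and $R_1/r$ are smooth functions of $1/r$ and~$\theta$,
up to $1/r=0$. This and the expansion of $u_\infty$ give~(c). The lower bounds in
(d) follow from the two asymptotic formul\ae\ and compactness. The upper bound
holds after multiplying $u$ by a small positive constant.\qed

\begin{thebibliography}{99}
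\bibitem{aron57}
N.~Aronszajn, A unique continuation theorem for solutions of elliptic partial
differential equations or inequalities of second order,
{\it J. Math. Pures Appl.} {\bf 36} (1957), 235--249.
\bibitem{dona06}
S.~K. Donaldson, Two-forms on four-manifolds and elliptic equations, in:
{\it Inspired by S.~S. Chern}, World Scientific (2006), 153--172.
\bibitem{elmi02}
Y.~Eliashberg and N.~Mishachev, {\it Introduction to the $h$-Principle},
Grad. Stud. Math. {\bf 48}, Amer. Math. Soc. (2002).
\bibitem{fega08}
M.~Fern\'andez-L\'opez and E.~Garc\'{\i}a-R\'{\i}o, A remark on compact Ricci
solitons, {\it Math. Ann.} {\bf 340} (2008), 893--896.
\bibitem{fors03}
F.~Forstneri\v c, Noncritical holomorphic functions on Stein manifolds,
{\it Acta Math.} {\bf 191} (2003), 143--189.
\bibitem{gato98}
P.~Gauduchon and K.~P. Tod, Hyper-Hermitian metrics with symmetry,
{\it J. Geom. Phys.} {\bf 25} (1998), 291--304.
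\bibitem{gego95}
H.~Geiges and J.~Gonzalo, Contact geometry and complex surfaces,
{\it Invent. Math.} {\bf 121} (1995), 147--209.
\bibitem{gego09}
H.~Geiges and J.~Gonzalo P\'erez, Contact spheres and hyperk\"ahler geometry,
{\it Comm. Math. Phys.} {\bf 287} (2009), 719--748. Theorem numbers are as quoted
in~\cite{gego10}.
\bibitem{gego10}
H.~Geiges and J.~Gonzalo P\'erez, A homogeneous Gibbons--Hawking ansatz and
Blaschke products, {\it Adv. Math.} {\bf 225} (2010), 2598--2616. Numbering
follows arXiv:0807.0086.
\bibitem{gitr01}
D.~Gilbarg and N.~S. Trudinger, {\it Elliptic Partial Differential Equations of
Second Order}, Springer (2001).
\bibitem{joxa80}
L.~P. Jorge and F.~Xavier, A complete minimal surface in $\R^3$ between two
parallel planes, {\it Ann. of Math.} {\bf 112} (1980), 203--206.
\bibitem{joka82}
J.~Jost and H.~Karcher, Geometrische Methoden zur Gewinnung von
a-priori-Schranken f\"ur harmonische Abbildungen,
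{\it Manuscripta Math.} {\bf 40} (1982), 27--77.
\bibitem{nadi96}
N.~Nadirashvili, Hadamard's and Calabi--Yau's conjectures on negatively curved
and minimal surfaces, {\it Invent. Math.} {\bf 126} (1996), 457--465.
\bibitem{nash54}
J.~Nash, $C^1$ isometric imbeddings, {\it Ann. of Math.} {\bf 60} (1954),
383--396.
\bibitem{tod92}
K.~P. Tod, Compact $3$-dimensional Einstein--Weyl structures,
{\it J. London Math. Soc.} {\bf 45} (1992), 341--351.
\end{thebibliography}

\end{document}
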